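\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\mF}{\mathbb F}
\newcommand{\grp}[1]{\langle #1\rangle}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\WL}{WL}

\begin{document}

\title[Translation planes have bounded Weisfeiler-Leman dimension]{Finite translation planes have bounded Weisfeiler-Leman dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective plane of order $q$ is generated by $O(\log\log q)$ points. This estimate underlies Miller's isomorphism test (1978) and bounds the Weisfeiler-Leman dimension of the plane. It is not known whether it can be replaced by a constant.

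We show that it can for all translation planes: every finite quasifield is generated by at most $18$ elements, and every finite translation plane by at most $13$ points. Consequently, these planes have Weisfeiler-Leman dimension at most $14$, and their isomorphism can be tested in polynomial time. We also prove that the $4$-dimensional Weisfeiler-Leman algorithm does not distinguish any two projective planes of the same order, and that the dimension of a finite Desarguesian plane is exactly $5$, unless it is the only plane of its order.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In 1978, G.~Miller showed that isomorphism of projective planes of order~$q$ can be tested in time $q^{O(\log\log q)}$ \cite{Miller}. His argument rests on a theorem of R.~Bruck \cite{Bruck}: when a new point is added to a subplane and the result is closed under joins and intersections, the order of the subplane is at least squared. Therefore the plane is generated by $O(\log\log q)$ points, and it remains to try all possible images of these points. No polynomial-time test is known, and the incidence graphs of projective planes are among the hardest inputs for practical isomorphism programs~\cite{Piperno}.

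The same graphs are a natural test for the combinatorial approach to graph isomorphism that goes back to B.~Weisfeiler and A.~Leman \cite{WL,Wei}. The \emph{Weisfeiler-Leman dimension} of a graph is the least $m$ such that the $m$-dimensional Weisfeiler-Leman algorithm $\WL_m$ distinguishes it from every nonisomorphic graph. By the Weisfeiler-Leman dimension of a plane we mean that of its incidence graph. S.~Evdokimov and I.~Ponomarenko studied the schemes of projective planes from this point of view \cite{EP2000,EP2010}; the upper bound that comes from Bruck's theorem is again $O(\log\log q)$. In their work on Weisfeiler's deep stabilization, G.~Chen, Q.~Ren, and I.~Ponomarenko proved that the dimension is at least~$4$ whenever the plane is not determined by its order~\cite{CRP}.

These results leave open whether the dimension is bounded by an absolute constant. Neither regularity nor an algebraic origin is enough to guarantee this. Indeed, the dimension has recently been shown to be unbounded for strongly regular graphs \cite{DGMN,SRG} and for $p$-groups of class two, which are defined by bilinear maps~\cite{Groups}.

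The main goal of this paper is to answer the question for \emph{translation planes}, that is, for the planes coordinatized by quasifields (see Section~\ref{s:planes} for the definitions). They include all semifield and nearfield planes and, together with their duals, account for most of the known constructions of finite planes; see~\cite{Handbook}. No classification of them is in sight. Our first result bounds the number of generators.

\begin{theorem}\label{t:gen}
Every finite quasifield is generated by at most $18$ elements, and every finite translation plane is generated by at most $13$ points.
\end{theorem}

The first statement can be viewed as a nonassociative substitute for the primitive element theorem. The closest earlier results known to us concern semifields. A finite semifield need not have a primitive element~\cite{Rua}, but it has one if its center is sufficiently large compared with its dimension over the center~\cite{GS}. We know of no earlier bound independent of the order that holds for all finite semifields. A much stronger assertion for non-Desarguesian planes, generation by a quadrangle, is an open problem, cf.~\cite{Banakh}.

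Weisfeiler wanted to find the orbits of the automorphism group of a graph by combinatorial refinement alone. Theorem~\ref{t:gen} implies that for translation planes this is achieved in a fixed dimension.

\begin{theorem}\label{t:dim}
Let $\cG$ be the incidence graph of a finite translation plane. Then the Weisfeiler-Leman dimension of $\cG$ is at most~$14$. Moreover, the partition of the pairs of vertices produced by $\WL_{14}$ is the partition into the orbits of $\aut(\cG)$.
\end{theorem}

Combining Theorem~\ref{t:gen} with Miller's enumeration of generators, we obtain the following statement, in which a plane is given by its incidence matrix.

\begin{corollary}\label{c:poly}
A canonical form and the collineation group of a finite translation plane can be found in polynomial time. In particular, isomorphism of finite translation planes can be tested in polynomial time.
\end{corollary}

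For semifields, whose multiplication is bilinear, this should be compared with the algorithm for isomorphism of algebras in the recent preprint~\cite{GpI}, which runs in time polynomial in their order. The multiplication of a quasifield is linear in one argument only, and our method is independent of that work.

The bounds pass to every plane with a large translation subplane.

\begin{corollary}\label{c:sub}
Suppose that a projective plane of order $q$ has a subplane of order~$q_0$ which is a translation plane or the dual of one. Put $t=\lfloor\log_2\log_{q_0}q\rfloor$. Then the plane is generated by at most $13+t$ points and lines, and its Weisfeiler-Leman dimension is at most $14+t$.
\end{corollary}

For example, the Hughes planes \cite{HP} and all finite derivable planes \cite{Prohaska} have Desarguesian subplanes of order $q^{1/2}$, and the Figueroa planes \cite{Figueroa} have Desarguesian subplanes of order $q^{1/3}$. So the dimension of each of them is at most~$15$. For arbitrary finite projective planes the question remains open: our proof uses in an essential way the linearity supplied by the distributive law.

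The idea of the proof of Theorem~\ref{t:gen} is the following. The left multiplications by the elements generated so far generate an associative algebra of linear operators on the quasifield~$V$. An idempotent of this algebra can be used to extract a component from a further generator. This component enlarges the algebra, the larger algebra has new idempotents, and these extract new components from the \emph{same} generator. Storing several elements in one by means of idempotents is a familiar device for matrix rings; the difficulty is to show that new idempotents keep appearing. We prove that three suitable elements of any subspace $X\le V$ halve an invariant that bounds the ranks of all primitive idempotents, unless two elements already suffice to reach a subquasifield of dimension at least $\dim X/3$. Thus the dimensions of the subspaces we use decrease geometrically, and an unbounded number of steps fits into three generators. We have not tried to optimize the constants.

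We complement the upper bound by a lower one, which holds for all planes. It was proved in~\cite{CRP} that $\WL_3$ does not distinguish planes of the same order.

\begin{theorem}\label{t:four}
The algorithm $\WL_4$ does not distinguish the incidence graphs of any two finite projective planes of the same order.
\end{theorem}

Classical theorems of A.~Gleason and R.~Moufang show that the number $4$ here is best possible. This determines the dimension of the Desarguesian planes.

\begin{corollary}\label{c:five}
Suppose that there are two nonisomorphic projective planes of order~$q$. Then every plane of order~$q$ has Weisfeiler-Leman dimension at least~$5$, and equality holds if the plane is Desarguesian.
\end{corollary}

Sections~\ref{s:planes} and~\ref{s:wl} contain the facts we need about planes, quasifields, and the Weisfeiler-Leman algorithm. In Section~\ref{s:alg}, we study how the simple modules of an operator algebra change when the algebra is enlarged. The key step, which concerns operators with invertible differences, is made in Section~\ref{s:split}. Theorems~\ref{t:gen} and~\ref{t:dim} and their corollaries are proved in Section~\ref{s:main}, and Theorem~\ref{t:four} and Corollary~\ref{c:five} in Section~\ref{s:lower}.

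\section{Projective planes and quasifields}\label{s:planes}

We recall the definitions and prove three elementary lemmas. The standard facts on projective planes and their coordinates can be found in~\cite{HP}.

\subsection{Notation}
All planes, quasifields, algebras, and modules in this paper are finite. Unless another field is indicated, vector spaces and their dimensions are taken over the prime field~$\mF_p$. An \emph{operator algebra} on a vector space~$V$ is a subalgebra of $\End(V)$ containing the identity operator. The algebra generated by an operator algebra $A$ and operators $s_1,\ldots,s_k$ is denoted by $A[s_1,\ldots,s_k]$. The rank of an operator $E$ is denoted by $\rk E$. Idempotents $E$ and $F$ are \emph{orthogonal} if $EF=FE=0$.

\subsection{Projective planes}
Let $\cP$ be a projective plane, and let $\Omega$ be the set of its \emph{elements}, i.e., of its points and lines. The \emph{incidence graph} of~$\cP$ has vertex set~$\Omega$, and its edges are the incident pairs. Two distinct elements $\alpha$ and $\beta$ of the same kind have a unique common neighbor in this graph. We denote it by $\alpha\beta$ and call it their \emph{product}.

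A subset of $\Omega$ is \emph{closed} if it contains all the products of its elements. The smallest closed set containing $\Gamma\subseteq\Omega$ is denoted by $\cl(\Gamma)$, and $\Gamma$ \emph{generates} $\cP$ if $\cl(\Gamma)=\Omega$. A \emph{quadrangle} consists of four points, no three of which are collinear. A closed set containing a quadrangle is itself a projective plane, called a \emph{subplane}. By Bruck's theorem~\cite{Bruck}, a proper subplane of a plane of order~$q$ has order at most~$\sqrt q$.

\subsection{Quasifields}
A \emph{quasifield} is an abelian group $(V,+)$ with a multiplication $\circ$ and an element $1\ne 0$ such that the mappings $L_a:x\mapsto a\circ x$ satisfy the following conditions:
\begin{enumerate}
\item[(Q1)] $L_a$ is an endomorphism of $(V,+)$ for all $a\in V$,
\item[(Q2)] $L_a-L_b$ is invertible for all distinct $a,b\in V$,
\item[(Q3)] $0\circ a=0$ and $1\circ a=a\circ 1=a$ for all $a\in V$.
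\end{enumerate}
The additive group of a finite quasifield is elementary abelian. Thus $V$ is a vector space over $\mF_p$ for some prime~$p$, and $L_a\in\End(V)$. The mapping $a\mapsto L_a$ need not be additive; when it is, $V$ is a semifield.

A \emph{subquasifield} is an additive subgroup that contains $1$ and is closed under multiplication. We write $\grp{X}$ for the smallest subquasifield containing $X\subseteq V$, and say that a subquasifield is \emph{$k$-generated} if it equals $\grp{X}$ with $|X|\le k$.

For a subquasifield $B$, denote by $A(B)$ the operator algebra on~$V$ generated by all $L_b$ with $b\in B$. We stress that this algebra acts on the whole of~$V$. Every subquasifield containing $B$ is invariant under $A(B)$.

The first lemma is Bruck's theorem for quasifields.

\begin{lemma}\label{l:double}
If $B\subsetneq C$ are subquasifields, then $\dim C\ge 2\dim B$.
\end{lemma}
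\begin{proof}
Take $y\in C\setminus B$. For distinct $a,a'\in B$, the invertible operator $L_a-L_{a'}$ maps $B$ onto itself, and so $(L_a-L_{a'})y\notin B$. Hence the elements $a\circ y+b$ with $a,b\in B$ are pairwise distinct, and $|C|\ge|B|^2$.
\end{proof}

The next lemma allows us to replace a long sequence of generators by a short one. Note that each idempotent in it may depend on all the generators chosen before.

\begin{lemma}\label{l:pack}
Let $B_0,\ldots,B_t$ be subquasifields of $V$, and let $E_0,\ldots,E_{t-1}$ be pairwise orthogonal idempotents. Suppose that for every $i<t$,
$$
E_i\in A(B_i)\quad\text{and}\quad B_{i+1}=\grp{B_i,x_{i1},\ldots,x_{ik}},\quad\text{where}\quad x_{i1},\ldots,x_{ik}\in E_iV.
$$
Then $B_t=\grp{B_0,x_1,\ldots,x_k}$, where $x_j=\sum_{i<t}x_{ij}$.
\end{lemma}
\begin{proof}
Put $C=\grp{B_0,x_1,\ldots,x_k}$. Clearly, $B_0\subseteq C\subseteq B_t$. If $B_i\subseteq C$ for some $i<t$, then $C$ is invariant under $E_i$, and so contains $E_ix_j=x_{ij}$ for all~$j$. Thus $B_{i+1}\subseteq C$, and the statement follows by induction.
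\end{proof}

\subsection{Translation planes}
A quasifield $V$ defines an affine plane with point set $V\times V$, whose lines have the equations $x=c$ and $y=a\circ x+b$, where $a,b,c\in V$. Denote its projective completion by $\cP(V)$. The translation planes are, up to isomorphism, exactly the planes $\cP(V)$.

\begin{lemma}\label{l:coord}
If $V$ is $2k$-generated, then $\cP(V)$ is generated by at most $k+4$ points.
\end{lemma}
\begin{proof}
Let $V=\grp{u_1,v_1,\ldots,u_k,v_k}$. Denote by $\Delta$ the closure of the set consisting of the points $(u_i,v_i)$, $(0,0)$, $(1,1)$, and the points at infinity of the two coordinate axes. Then $\Delta$ contains the line at infinity, the line $y=x$, and the horizontal and vertical lines through each of its affine points. Therefore the set of affine points of $\Delta$ is $B\times B$, where $B=\{a:\ (a,a)\in\Delta\}$.

Let $a,b,c\in B$. Then $\Delta$ contains the line $y=a\circ x$, which joins $(0,0)$ and $(1,a)$, the parallel line through $(0,b)$, and the point $(c,a\circ c+b)$ of the latter. So $a\circ c+b\in B$. It follows that $B$ is a subquasifield containing all $u_i$ and~$v_i$. Thus $B=V$, and $\Delta$ is the whole plane.
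\end{proof}

\section{The $m$-dimensional Weisfeiler-Leman algorithm}\label{s:wl}

\subsection{The algorithm}
We use the same convention for the dimension as in \cite{CFI,CRP}. Let $\cG$ be a graph with vertex set $\Omega$, and let $m\ge 2$. For $x\in\Omega^m$ and $\alpha\in\Omega$, denote by $x_{i\leftarrow\alpha}$ the tuple obtained from $x$ by replacing its $i$th entry with~$\alpha$. The initial color $c_0(x)$ records the equalities and adjacencies between the entries of~$x$, and
$$
c_{j+1}(x)=\bigl(c_j(x),\ \{\!\{(c_j(x_{1\leftarrow\alpha}),\ldots,c_j(x_{m\leftarrow\alpha})):\ \alpha\in\Omega\}\!\}\bigr),
$$
where the double braces denote a multiset. The partitions of $\Omega^m$ into color classes stabilize, and the final one is denoted by $\WL_m(\cG)$. The projections of its classes to the first two coordinates form the partition of $\Omega^2$ mentioned in Theorem~\ref{t:dim}.

Two graphs are \emph{$\WL_m$-equivalent}, or not distinguished by $\WL_m$, if for every $j$ the multisets of their colors $c_j$ coincide. The algorithm $\WL_m$ \emph{identifies} $\cG$ if every graph $\WL_m$-equivalent to $\cG$ is isomorphic to it. We need the following standard sufficient condition for equivalence.

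\begin{lemma}\label{l:system}
Let $\cG$ and $\cG'$ be graphs on $\Omega$ and $\Omega'$, and let $\cF$ be a nonempty subset of $\Omega^m\times(\Omega')^m$. Suppose that for every $(x,x')\in\cF$, we have $c_0(x)=c_0(x')$ and there is a bijection $f:\Omega\to\Omega'$ such that
\begin{equation}\label{e:forth}
(x_{i\leftarrow\alpha},\,x'_{i\leftarrow f(\alpha)})\in\cF\quad\text{for all }\alpha\in\Omega\text{ and }1\le i\le m.
\end{equation}
Then $\cG$ and $\cG'$ are $\WL_m$-equivalent.
\end{lemma}
\begin{proof}
By induction on $j$, we have $c_j(x)=c_j(x')$ for all $(x,x')\in\cF$. Starting from one pair in $\cF$ and replacing the $m$ entries in turn by means of~\eqref{e:forth}, we obtain a bijection $\Omega^m\to(\Omega')^m$ whose graph is contained in~$\cF$. It preserves all the colors.
\end{proof}

\subsection{Counting logic and generating sets}\label{ss:logic}
Denote by $C^{k}$ the first-order logic of graphs with counting quantifiers and $k$ variables, which may be reused. By \cite[Theorem~5.2]{CFI}, two $\WL_m$-equivalent graphs satisfy the same sentences of $C^{m+1}$, and two tuples in the same class of $\WL_m(\cG)$ satisfy the same formulas of $C^{m+1}$.

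Let $\tau$ be a term built from the variables $x=(x_1,\ldots,x_k)$ by taking products. We define a formula $\varphi_\tau(x,y)$ of $C^{k+2}$ by induction. If $\tau=x_i$, then it is the formula $y=x_i$. If $\tau=\tau_1\tau_2$, then it is the formula
$$
\exists z\,\bigl(y\sim z\wedge\varphi_{\tau_1}(x,z)\bigr)\ \wedge\ \exists z\,\bigl(y\sim z\wedge\varphi_{\tau_2}(x,z)\bigr),
$$
where $\sim$ is the adjacency and $\varphi_{\tau_i}(x,z)$ is obtained from $\varphi_{\tau_i}(x,y)$ by interchanging $y$ and $z$ throughout. In the incidence graph of any projective plane, whenever the value of $\tau$ at a tuple $a$ is defined, this value is the only solution of $\varphi_\tau(a,y)$.

\begin{lemma}\label{l:identify}
Let $\cG$ be the incidence graph of a projective plane generated by at most $k$ elements. Then $\WL_{k+1}$ identifies $\cG$, and the partition of the pairs of vertices produced by $\WL_{k+1}$ consists of the orbits of $\aut(\cG)$.
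\end{lemma}
\begin{proof}
Let the entries of $a\in\Omega^k$ generate the plane. For each $\beta\in\Omega$, choose a term~$\tau$ with value $\beta$ at $a$, and put $\varphi_\beta=\varphi_\tau$. Let $\Phi(x)$ be the formula of $C^{k+2}$ saying that each $\varphi_\beta(x,y)$ has exactly one solution, each vertex is the solution of exactly one of these formulas, and the solutions of $\varphi_\beta$ and $\varphi_\gamma$ are adjacent if and only if $\beta\sim\gamma$ in~$\cG$.

The formula $\Phi(a)$ is true in $\cG$. If $\Phi(a')$ is true in a graph $\cG'$, then the mapping taking $\beta$ to the solution of $\varphi_\beta(a',y)$ is an isomorphism from $\cG$ to~$\cG'$. Thus the sentence $\exists x\,\Phi(x)$ defines $\cG$ up to isomorphism, and the formula
$$
\exists x\,\bigl(\Phi(x)\wedge\varphi_\beta(x,y)\wedge\varphi_\gamma(x,z)\bigr)
$$
defines the orbit of the pair $(\beta,\gamma)$. Both belong to $C^{k+2}$. Since automorphisms preserve the colors, the lemma follows.
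\end{proof}

\section{Simple modules of operator algebras}\label{s:alg}

In this section and the next one, $V$ is a vector space of dimension $n\ge1$ over~$\mF_p$. The algebras are not assumed to be semisimple. For the standard facts about simple modules and idempotents, see \cite[\S\S\,3, 21, 23]{Lam}.

\subsection{Primitive idempotents}
Let $A$ be an operator algebra on $V$, and let $I(A)$ be a set of representatives of the isomorphism classes of simple $A$-modules. For $U\in I(A)$, the ring $K_U=\End_A(U)$ is a finite field, and the image of $A$ in $\End(U)$ is $\End_{K_U}(U)$. We write $[M:U]$ for the multiplicity of $U$ as a composition factor of an $A$-module~$M$, and put
$$
e(U)=\dim K_U,\qquad d(U)=\dim_{K_U}U,\qquad r(U)=[V:U]\,e(U).
$$

Every nonzero idempotent of $A$ is a sum of pairwise orthogonal primitive idempotents. For a primitive idempotent $E$, there is exactly one $U\in I(A)$ with $EU\ne0$. We say that $E$ \emph{belongs} to~$U$. In this case $\dim_{K_U}EU=1$, and hence
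\begin{equation}\label{e:rank}
\dim EM=[M:U]\,e(U)
\end{equation}
for every $A$-module $M$. In particular, $\rk E=r(U)$. In any decomposition of the identity into orthogonal primitive idempotents, at least one summand belongs to each $U\in I(A)$. So each $U$ is a composition factor of~$V$.

We will use the two invariants
$$
\ell(A)=\sum_{U\in I(A)}\dim U\qquad\text{and}\qquad\theta(A)=\max_{U\in I(A)}\frac{r(U)}{d(U)}.
$$
Clearly, $0<\theta(A)\le n$.

\begin{lemma}\label{l:inv}
For every operator algebra $A$ on $V$, the following statements hold:
\begin{enumerate}
\item[(1)] there is $y\in V$ such that $\dim Ay\ge\ell(A)$,
\item[(2)] every primitive idempotent of $A$ has rank at most $\sqrt{n\,\theta(A)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the identity as a sum of orthogonal primitive idempotents $E_i$, choose nonzero vectors $y_i\in E_iV$, and put $y=\sum_iy_i$. Then $E_iy\ne0$ for all~$i$. By~\eqref{e:rank}, every $U\in I(A)$ is a composition factor of $Ay$, which proves~(1). Next, $r(U)d(U)=[V:U]\dim U\le n$. Hence $r(U)^2\le n\,r(U)/d(U)\le n\,\theta(A)$, which proves~(2).
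\end{proof}

\begin{lemma}\label{l:select}
Suppose that all primitive idempotents of $A$ have rank at most~$\rho$. Let $E_1,\ldots,E_t\in A$ be pairwise orthogonal idempotents, $t\ge0$, and let $\sigma$ be a real number with $0<\sigma<n-\sum_i\rk E_i$. Then $A$ contains an idempotent $E$ orthogonal to all $E_i$ and such that
$$
\sigma<\rk E\le\max\{\rho,2\sigma\}.
$$
\end{lemma}
\begin{proof}
The idempotent $1-\sum_iE_i$ has rank greater than $\sigma$. Write it as a sum of orthogonal primitive idempotents; they are orthogonal to all~$E_i$. If one of them has rank greater than $\sigma$, take it for~$E$. Otherwise, take the shortest partial sum of rank greater than~$\sigma$.
\end{proof}

\subsection{Enlarging the algebra}
Let $A\le A'$ be operator algebras on $V$. For $U\in I(A)$ and $W\in I(A')$, put
$$
c(W,U)=\frac{[W:U]\,e(U)}{e(W)},
$$
where $W$ is regarded as an $A$-module in the symbol $[W:U]$. This number is an \emph{integer}: by~\eqref{e:rank}, it equals $\dim_{K_W}EW$ for a primitive idempotent $E\in A$ belonging to~$U$. The equalities $[V:U]=\sum_W[V:W][W:U]$ and $\dim W=\sum_U[W:U]\dim U$ now take the form
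\begin{equation}\label{e:branch}
r(U)=\sum_{W\in I(A')}c(W,U)\,r(W),\qquad d(W)=\sum_{U\in I(A)}c(W,U)\,d(U),
\end{equation}
familiar from the theory of inclusions of semisimple algebras. In particular,
\begin{equation}\label{e:mono}
[W:U]>0\quad\Rightarrow\quad r(W)\le r(U)\ \text{ and }\ d(W)\ge d(U).
\end{equation}
Every $W$ has some $U$ as a composition factor, and every $U$ is a composition factor of some~$W$. Therefore,
\begin{equation}\label{e:mono2}
\theta(A')\le\theta(A)\qquad\text{and}\qquad\ell(A')\ge\ell(A).
\end{equation}

\begin{definition}
A module $W\in I(A')$ is called a \emph{continuation} of $U\in I(A)$ to~$A'$ if
$$
[W:U]>0,\qquad d(W)=d(U),\qquad r(W)>r(U)/2.
$$
\end{definition}

By the first equality in~\eqref{e:branch}, a module $U$ has at most one continuation to~$A'$. By the second, $U$ is the only composition factor of its continuation over~$A$. Thus distinct modules in $I(A)$ cannot have the same continuation.

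\begin{lemma}\label{l:halve}
If no module in $I(A)$ has a continuation to $A'$, then $\theta(A')\le\theta(A)/2$.
\end{lemma}
\begin{proof}
Let $W\in I(A')$. Among its composition factors over $A$, choose $U$ with the smallest $d(U)$. If $d(W)=d(U)$, then $r(W)\le r(U)/2$ by the hypothesis. Otherwise, the integer coefficients in the second equality in~\eqref{e:branch} add up to at least~$2$. Then $d(W)\ge2d(U)$, while $r(W)\le r(U)$. In both cases, $r(W)/d(W)\le\theta(A)/2$.
\end{proof}

\begin{lemma}\label{l:between}
Let $W$ be a continuation of $U\in I(A)$ to $A'$.
\begin{enumerate}
\item[(1)] If $A\le A_1\le A'$, then $U$ has a continuation to $A_1$, and it is the only composition factor of $W$ over $A_1$.
\item[(2)] Let $A\le A_i\le A'$, and let $U_i$ be the continuation of $U$ to $A_i$, $i=1,2$. If $e(U_1)=e(U_2)$, then $A_1$ and $A_2$ have the same image in $\End(W)$.
\end{enumerate}
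\end{lemma}
\begin{proof}
Let $U_1$ be any composition factor of $W$ over $A_1$. All its composition factors over $A$ are isomorphic to~$U$. By~\eqref{e:mono},
$$
d(U)\le d(U_1)\le d(W)=d(U)\quad\text{and}\quad r(U_1)\ge r(W)>r(U)/2.
$$
Thus $U_1$ is the unique continuation of $U$ to $A_1$. This proves~(1).

To prove (2), put $d=d(U)$ and $K=K_W$, and use a bar for images in $\End(W)$. The algebra $\overline{A'}=\End_K(W)$ has center $K$ and dimension $d^2$ over it. The algebra $\overline A$ acts on the subquotient $U$ of $W$, and the image of this action is isomorphic to $\mat_d(K_U)$. The kernel annihilates all the composition factors of $W$ over $A$, and so is nilpotent. Matrix units can be lifted modulo a nilpotent ideal. Hence there are $E_{jk}\in\overline A$, $1\le j,k\le d$, such that
$$
E_{jk}E_{kl}=E_{jl},\qquad E_{jk}E_{k'l}=0\ \text{ for }k\ne k',\qquad\sum_jE_{jj}=1.
$$
These $d^2$ elements are linearly independent over $K$, and so form a $K$-basis of~$\overline{A'}$.

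The coefficient of $E_{jk}$ in an element $a\in\overline{A'}$ equals $\sum_lE_{lj}\,a\,E_{kl}$. If $a\in\overline{A_i}$, then this coefficient also lies in $\overline{A_i}$. Consequently,
$$
\overline{A_i}=\bigoplus_{j,k}K_iE_{jk}\cong\mat_d(K_i),\qquad\text{where }K_i=K\cap\overline{A_i}.
$$
Here $K_i$ is a subring, and hence a subfield, of the finite field~$K$. By~(1), $U_i$ is a simple $\overline{A_i}$-module, and so $e(U_i)=\dim K_i$. A finite field has at most one subfield of each dimension. Thus $K_1=K_2$ and $\overline{A_1}=\overline{A_2}$.
\end{proof}

\section{Operators with invertible differences}\label{s:split}

We now show that three operators from a sufficiently large set satisfying the analog of condition~(Q2) destroy all continuations at once. It is important that the required size of the set is bounded in terms of the invariant~$\ell$, independently of~$n$.

\begin{theorem}\label{t:split}
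Let $A$ be an operator algebra on $V$, and let $S\subseteq\End(V)$ be a nonempty set in which the difference of any two distinct operators is invertible. Put $D=\max_{s\in S}\ell(A[s])$. If $|S|>p^{3D}$, then there are $s_0,s_1,s_2\in S$ such that
$$
\theta(A[s_0,s_1,s_2])\le\theta(A)/2.
$$
\end{theorem}
\begin{proof}
We apply the pigeonhole principle twice. For $s\in S$, define a function $e_s$ on $I(A)$ as follows: $e_s(U)=e(W)$ if $U$ has a continuation $W$ to $A[s]$, and $e_s(U)=0$ otherwise. Since distinct modules have distinct continuations, $\sum_Ue_s(U)\le\ell(A[s])\le D$. Moreover, $t:=|I(A)|\le\ell(A)\le D$ by~\eqref{e:mono2}. So the number of distinct functions $e_s$ is at most
$$
\binom{D+t}{t}\le 2^{2D}\le p^{2D}.
$$
Hence there is a set $S_0\subseteq S$ such that $|S_0|>p^D$ and $e_s$ is the same for all $s\in S_0$.

Fix $s_0\in S_0$ and put $A_0=A[s_0]$. Let $J$ be the set of all $U\in I(A)$ that have a continuation to~$A_0$. For $U\in J$, denote this continuation by $\widetilde U$, and fix a nonzero vector $\xi_U\in\widetilde U$.

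Given $s\in S_0$ and $U\in J$, we choose an element $a_{s,U}\in A_0$. Assume first that $U$ has a continuation $W_{s,U}$ to $A[s_0,s]$. Since $e_s(U)=e_{s_0}(U)$, Lemma~\ref{l:between}(2) shows that $A[s]$ and $A_0$ have the same image in $\End(W_{s,U})$. So we can choose $a_{s,U}$ with
\begin{equation}\label{e:imitate}
(s-a_{s,U})\,W_{s,U}=0.
\end{equation}
If there is no such continuation, put $a_{s,U}=0$. Now consider the mapping
$$
S_0\to\bigoplus_{U\in J}\widetilde U,\qquad s\mapsto(a_{s,U}\,\xi_U)_{U\in J}.
$$
The space on the right has dimension at most $\ell(A_0)\le D$. Therefore there are distinct $s_1,s_2\in S_0$ such that
\begin{equation}\label{e:collide}
(a_{s_1,U}-a_{s_2,U})\,\xi_U=0\quad\text{for all }U\in J.
\end{equation}

Put $A'=A[s_0,s_1,s_2]$. By Lemma~\ref{l:halve}, it suffices to verify that no $U\in I(A)$ has a continuation to~$A'$. Assume on the contrary that some $U$ has a continuation~$W$. By Lemma~\ref{l:between}(1), $U\in J$ and the modules $W_{s_1,U}$ and $W_{s_2,U}$ exist. By Lemma~\ref{l:between}(2), the algebras $A[s_0]$, $A[s_1]$, and $A[s_2]$ have the same image in $\End(W)$. They generate $A'$, so this is also the image of~$A'$. It follows that $W$ is simple over $A_0$, and hence over $A[s_0,s_i]$, $i=1,2$. Using Lemma~\ref{l:between}(1) again, we obtain
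$$
W\cong\widetilde U\ \text{ over }A_0\qquad\text{and}\qquad W\cong W_{s_i,U}\ \text{ over }A[s_0,s_i].
$$
By~\eqref{e:imitate}, the operator $s_1-s_2$ acts on $W$ as $a_{s_1,U}-a_{s_2,U}$. By~\eqref{e:collide}, it annihilates a nonzero vector of~$W$. On the other hand, $s_1-s_2$ is invertible on the finite space~$V$, so some positive power of it is the identity of~$A'$. This is a contradiction.
\end{proof}

For quasifields, Theorem~\ref{t:split} gives the following alternative.

\begin{corollary}\label{c:alt}
Let $B$ be a subquasifield of a quasifield $V$, and let $X$ be a subspace of~$V$. Then at least one of the following statements holds:
\begin{enumerate}
\item[(1)] there are $x_1,x_2,x_3\in X$ such that $\theta(A(\grp{B,x_1,x_2,x_3}))\le\theta(A(B))/2$,
\item[(2)] there are $x\in X$ and $y\in V$ such that $\dim\grp{B,x,y}\ge\dim X/3$.
\end{enumerate}
\end{corollary}
\begin{proof}
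Put $A=A(B)$ and $S=\{L_x:\ x\in X\}$. By~(Q2), the set $S$ consists of $p^{\dim X}$ operators with invertible differences. Let $D$ be as in Theorem~\ref{t:split}. If $\dim X>3D$, then (1) follows from that theorem and~\eqref{e:mono2}. Otherwise, $\ell(A[L_x])\ge\dim X/3$ for some $x\in X$. By Lemma~\ref{l:inv}(1), there is $y\in V$ such that $\dim A[L_x]y\ge\dim X/3$. Since $A[L_x]y\subseteq\grp{B,x,y}$, statement~(2) holds.
\end{proof}

\section{Proofs of the main results}\label{s:main}

We first prove Theorem~\ref{t:gen}, from which the other upper bounds follow quickly.

\medskip
{\bf Proof of Theorem~\ref{t:gen}.}
By Lemma~\ref{l:coord} for $k=9$, it suffices to prove the first statement. Let $V$ be a quasifield of dimension $n$ over~$\mF_p$. We will find a $17$-generated subquasifield of dimension greater than $n/4$. This is enough. Indeed, if this subquasifield is proper, then by Lemma~\ref{l:double} one more element gives a subquasifield of dimension greater than $n/2$, which equals $V$ by the same lemma.

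The construction has two stages. In the first one, the ranks of the primitive idempotents are made small. Put $\rho_k=2^{-k/2}n$, and note that
\begin{equation}\label{e:sum}
\sum_{k\ge4}\rho_k=\frac{2+\sqrt2}{4}\,n<n.
\end{equation}
Starting from $B_0=\grp{\varnothing}$, we construct subquasifields $B_0\subsetneq B_1\subsetneq\cdots$ with
\begin{equation}\label{e:theta}
\theta(A(B_k))\le2^{-k}n,
\end{equation}
and idempotents $E_k\in A(B_k)$. Suppose that $B_k$ has been constructed. By Lemma~\ref{l:inv}(2) and formulas~\eqref{e:mono2} and~\eqref{e:theta},
\begin{equation}\label{e:fine}
\rk E\le\rho_k\quad\text{whenever $E$ is a primitive idempotent of $A(C)$ and $C\supseteq B_k$.}
\end{equation}
If $k\le3$, let $E_k$ be the identity operator. If $k\ge4$, choose $E_k$ orthogonal to all $E_i$ with $4\le i<k$ and such that
$$
\rho_k/2<\rk E_k\le\rho_k.
$$
This is possible by Lemma~\ref{l:select} for $\sigma=\rho_k/2$, because $n-\sum_{4\le i<k}\rk E_i>\rho_k$ by~\eqref{e:sum}. Now apply Corollary~\ref{c:alt} to $B=B_k$ and $X=E_kV$. If its first statement holds, put $B_{k+1}=\grp{B_k,x_1,x_2,x_3}$. Then~\eqref{e:theta} holds for $k+1$, and $B_{k+1}\ne B_k$ because $\theta$ has decreased. Otherwise, stop.

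Since $V$ is finite, the construction stops at some $k$, which is fixed from now on. By the second statement of Corollary~\ref{c:alt}, there are $x\in E_kV$ and $y\in V$ such that the subquasifield $C_0=\grp{B_k,x,y}$ has dimension at least $\rk E_k/3$. If $k\le3$, then $C_0$ is $11$-generated and $\dim C_0\ge n/3$, so we are done.

Let $k\ge4$. The subquasifield $B_4$ is $12$-generated. Apply Lemma~\ref{l:pack} to the chain $B_4,\ldots,B_k,\grp{B_k,x,0,0}$ and the idempotents $E_4,\ldots,E_k$. It shows that $\grp{B_k,x}$ is generated by $B_4$ and three more elements. Thus, with $\rho=\rho_k$,
\begin{equation}\label{e:start}
C_0\text{ is $16$-generated},\qquad\dim C_0>\rho/6,\qquad\rho\le n/4.
\end{equation}

In the second stage, the small idempotents are used to make the subquasifield large. We construct subquasifields $C_0\subsetneq C_1\subsetneq\cdots$ and put $b_j=\dim C_j$. As long as $b_j\le n/4$, choose an idempotent $F_j\in A(C_j)$ orthogonal to all $F_i$ with $i<j$ and such that
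\begin{equation}\label{e:up}
b_j<\rk F_j\le\max\{\rho,2b_j\}.
\end{equation}
Then there is $z_j\in F_jV\setminus C_j$, and we put $C_{j+1}=\grp{C_j,z_j}$.

Let us verify that $F_j$ exists. By Lemma~\ref{l:double}, we have $b_{i+1}\ge2b_i$ for $i<j$. Hence $\sum_{i<j}b_i<b_j$, and $2b_i>2^i\rho/3$ by~\eqref{e:start}. It follows that $\max\{\rho,2b_i\}-2b_i$ is at most $2\rho/3$ for $i=0$, at most $\rho/3$ for $i=1$, and zero for $i\ge2$. Therefore,
$$
n-\sum_{i<j}\rk F_i\ \ge\ n-\rho-2\sum_{i<j}b_i\ >\ n-\rho-2b_j\ \ge\ \frac n4\ \ge\ b_j.
$$
In view of~\eqref{e:fine}, Lemma~\ref{l:select} for $\sigma=b_j$ yields an idempotent satisfying~\eqref{e:up}.

The second stage ends with a subquasifield $C_t$ of dimension greater than $n/4$. By Lemma~\ref{l:pack}, it is generated by $C_0$ and the single element $\sum_{j<t}z_j$. Thus $C_t$ is $17$-generated, as required.\hfill$\square$

\medskip
{\bf Proof of Theorem~\ref{t:dim}.}
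By Theorem~\ref{t:gen}, we may apply Lemma~\ref{l:identify} with $k=13$.\hfill$\square$

\medskip
{\bf Proof of Corollary~\ref{c:poly}.}
We follow Miller's method~\cite{Miller}. Given a $13$-tuple of points, list its distinct entries in order. Then repeatedly take the lexicographically first pair of positions for which the product of the corresponding elements is defined and is not yet listed, and append this product. If the tuple generates the plane, this gives a linear ordering of all its elements, and the construction commutes with isomorphisms.

There are polynomially many tuples, and by Theorem~\ref{t:gen} at least one of them generates the plane. The lexicographically least of the resulting incidence matrices is a canonical form. Fix one ordering that gives this matrix. The collineations are exactly the bijections taking it to one of the constructed orderings that give the same matrix.\hfill$\square$

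\medskip
{\bf Proof of Corollary~\ref{c:sub}.}
By Theorem~\ref{t:gen} and duality, the given subplane is generated by at most $13$ elements. As long as the generated subplane is proper, add an element outside it. By Bruck's theorem, after $j$ such steps the order is at least $q_0^{2^j}$. Hence there are at most $t$ steps. The bound on the dimension follows from Lemma~\ref{l:identify}.\hfill$\square$

\section{The lower bound and Desarguesian planes}\label{s:lower}

\subsection{Preliminaries}
Let $\cP$ and $\cP'$ be projective planes of order $q$ with the sets of elements $\Omega$ and~$\Omega'$. An \emph{isomorphism} from $\Delta\subseteq\Omega$ to $\Delta'\subseteq\Omega'$ is a bijection $g$ that takes points to points and lines to lines, and preserves incidence and nonincidence. If $\alpha$, $\beta$, and $\alpha\beta$ lie in $\Delta$, then $g(\alpha\beta)=g(\alpha)g(\beta)$. Therefore,
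\begin{equation}\label{e:cl}
\cl(\Gamma)\subseteq\Delta\quad\Rightarrow\quad g(\cl(\Gamma))=\cl(g(\Gamma)).
\end{equation}

The closure of at most three elements is easy to describe. If they are of the same kind, one adds their pairwise products. If $\alpha\ne\beta$ are of one kind and $\lambda$ is of the other, one adds $\alpha\beta$ and, unless $\alpha\beta=\lambda$, the element $(\alpha\beta)\lambda$. A set consisting of one point and one line is closed.

For $x\in\Omega^4$, denote by $H(x)$ the union of the four sets $\cl(\{x_j:\ j\ne i\})$, $1\le i\le4$. This definition is self-dual, and so the duals of the following two lemmas also hold.

\begin{lemma}\label{l:two}
A point outside $H(x)$ lies on at most two lines of $H(x)$.
\end{lemma}
\begin{proof}
It suffices to show that among any three distinct lines of $H(x)$, some two meet in a point of $H(x)$. If $x$ has a repeated entry, then $H(x)$ is closed and this is clear. Let the entries be distinct, and let $k$ of them be points.

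If $k=4$, each line of $H(x)$ joins two entries, and among three pairs of entries some two intersect. If $k=3$, at least two of the three lines join pairs of the three points, and these pairs intersect. If $k=2$, let the entries be the points $\alpha,\beta$ and the lines $\lambda,\mu$. Then every line of $H(x)$ other than $\alpha\beta$ passes through the point $\lambda\mu\in H(x)$. Finally, if $k\le1$, every line of $H(x)$ either is an entry of $x$ or passes through the only point among the entries. So two of the three lines pass through this point, or two of them are entries; in both cases these two meet in $H(x)$.
\end{proof}

Given a closed set $\Delta$ and a point $\alpha\notin\Delta$, let $\Delta_\alpha$ consist of the elements of $\Delta\cup\{\alpha\}$, the lines $\alpha\beta$, and the points $(\alpha\beta)\lambda$, where $\beta$ is a point of $\Delta$ and $\lambda\ne\alpha\beta$ is a line of~$\Delta$.

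\begin{lemma}\label{l:extend}
Let $\Delta\subseteq\Omega$ and $\Delta'\subseteq\Omega'$ be closed sets, and let $\alpha\notin\Delta$ and $\alpha'\notin\Delta'$ be points. Then every isomorphism $\Delta\cup\{\alpha\}\to\Delta'\cup\{\alpha'\}$ taking $\alpha$ to $\alpha'$ extends to an isomorphism $\Delta_\alpha\to\Delta'_{\alpha'}$.
\end{lemma}
\begin{proof}
Call an element of $\Delta_\alpha$ new if it is not in $\Delta\cup\{\alpha\}$. The line $\alpha\beta$ is new if and only if no line of $\Delta$ is incident with both $\alpha$ and~$\beta$. In this case $\beta$ is its only point in $\Delta$, because $\Delta$ is closed. The point $(\alpha\beta)\lambda$ is new if and only if $\alpha\beta$ is new and $\lambda$ is incident with neither $\alpha$ nor~$\beta$. Such a point lies on no line of $\Delta$ other than~$\lambda$, because $\Delta$ is closed, and on no new line other than $\alpha\beta$, because any two new lines meet in~$\alpha$. Thus the new elements are indexed without repetition by certain points $\beta$ and pairs $(\beta,\lambda)$. Both the index sets and all the incidences are determined by the incidences in $\Delta\cup\{\alpha\}$.
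\end{proof}

\subsection{Proof of Theorem~\ref{t:four}}
Let $\cF$ be the set of all pairs $(x,x')\in\Omega^4\times(\Omega')^4$ for which there is an isomorphism $g:H(x)\to H(x')$ taking $x$ to~$x'$. It contains every pair of constant tuples of points, and $c_0(x)=c_0(x')$ for all $(x,x')\in\cF$. By Lemma~\ref{l:system}, it suffices to find a bijection $f$ satisfying~\eqref{e:forth} for given $x$, $x'$, and~$g$.

For a set $N$ of lines of $H(x)$, let $\nu(N)$ be the number of points outside $H(x)$ that lie on all the lines of $N$ and on no other line of $H(x)$. By Lemma~\ref{l:two}, $\nu(N)=0$ if $|N|\ge3$. If $|N|=2$, then $\nu(N)$ is $0$ or $1$ according to whether or not the two lines have a common point in $H(x)$. The numbers $\nu(N)$ with $|N|=1$ are now determined by the fact that a line has $q+1$ points, and then $\nu(\varnothing)$ by the total number of points. Thus all the numbers $\nu(N)$ depend only on $q$ and the incidences in $H(x)$. Together with the dual argument, this shows that $g$ extends to a bijection $f:\Omega\to\Omega'$ that preserves the kinds of elements and satisfies
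\begin{equation}\label{e:f}
\alpha\sim\gamma\quad\Leftrightarrow\quad f(\alpha)\sim g(\gamma)\qquad\text{for all }\alpha\in\Omega,\ \gamma\in H(x).
\end{equation}

Let $\alpha\in\Omega$ and $1\le i\le4$; by duality, we may assume that $\alpha$ is a point. Put
$$
y=x_{i\leftarrow\alpha},\qquad y'=x'_{i\leftarrow f(\alpha)},\qquad\Delta=\cl(\{x_j:\ j\ne i\}),\qquad\Delta'=\cl(\{x'_j:\ j\ne i\}).
$$
By~\eqref{e:cl}, $g(\Delta)=\Delta'$. If $\alpha\in\Delta$, then $H(y)=\Delta$ and $H(y')=\Delta'$, so the restriction of $g$ shows that $(y,y')\in\cF$.

Let $\alpha\notin\Delta$. By~\eqref{e:f}, the restriction of $f$ to $\Delta\cup\{\alpha\}$ is an isomorphism onto $\Delta'\cup\{f(\alpha)\}$. By Lemma~\ref{l:extend}, it extends to an isomorphism defined on~$\Delta_\alpha$. The description of the closure of three elements shows that $H(y)\subseteq\Delta_\alpha$. By~\eqref{e:cl}, the extended isomorphism maps $H(y)$ onto $H(y')$. Thus again $(y,y')\in\cF$.\hfill$\square$

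\subsection{Proof of Corollary~\ref{c:five}}
The incidence graph determines a plane up to duality. Suppose that $\WL_4$ identifies the incidence graph of a plane $\cP$ of order~$q$. Then by Theorem~\ref{t:four}, every plane of order $q$ is isomorphic to $\cP$ or to its dual. As is necessary when uncolored incidence graphs are used, a plane and its dual are not counted as two planes in the hypothesis of the corollary. (If $q$ is a prime power, this convention makes no difference, because the Desarguesian plane is self-dual.) So the hypothesis gives a contradiction, and the lower bound follows.

It remains to prove that $\WL_5$ identifies the incidence graph $\cG$ of the Desarguesian plane of order~$q$. A quadrangle $(\alpha,\beta,\gamma,\delta)$ of any projective plane has three diagonal points
$$
\pi_1=(\alpha\beta)(\gamma\delta),\qquad\pi_2=(\alpha\gamma)(\beta\delta),\qquad\pi_3=(\alpha\delta)(\beta\gamma).
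$$
The point $\pi=(\alpha\beta)(\pi_2\pi_3)$ is always defined, and is called a \emph{harmonic conjugate} of $\pi_1$ with respect to $\alpha$ and~$\beta$. It equals $\pi_1$ if and only if the diagonal points are collinear. A finite projective plane is Desarguesian if it satisfies either of the following conditions:
\begin{enumerate}
\item[(H1)] the diagonal points of every quadrangle are collinear,
\item[(H2)] the diagonal points of no quadrangle are collinear, and $\pi$ depends only on $\alpha$, $\beta$, and $\pi_1$.
\end{enumerate}
For (H1), this is Gleason's theorem~\cite{Gleason}. Under (H2), the plane is coordinatized by an alternative division ring by Moufang's theorem \cite{Moufang} (see also~\cite{Pickert}), and a finite alternative division ring is a field by the Artin--Zorn theorem~\cite{HP}. Conversely, the Desarguesian plane of order $q$ and its dual satisfy (H1) if $q$ is even, and (H2) if $q$ is odd.

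Regard $\pi_1$ and $\pi$ as terms in four variables, and consider the formula
$$
\eta(a,b,y,z)=\exists u\,\exists v\,\bigl(\kappa(a,b,u,v)\wedge\varphi_{\pi_1}(a,b,u,v,y)\wedge\varphi_{\pi}(a,b,u,v,z)\bigr).
$$
Here $\kappa$ says that its arguments are distinct, any two of them have a common neighbor, and no three do; the other two formulas are defined in Subsection~\ref{ss:logic}. The formula $\eta$ uses only the six variables $a,b,u,v,y,z$. Condition (H1) for a plane and its dual says that $\eta$ implies $y=z$. Condition (H2) for a plane and its dual says that $\eta$ implies $y\ne z$ and that for all $a,b,y$ there is at most one $z$ satisfying~$\eta$. Both are sentences of~$C^6$.

Let $\cG'$ be $\WL_5$-equivalent to $\cG$. Then $\cG'$ is distance-regular with the same intersection array as $\cG$, and hence is the incidence graph of a projective plane of order~$q$. Since $\cG$ and $\cG'$ satisfy the same sentences of $C^6$, this plane satisfies (H1) or~(H2). Thus it is Desarguesian, and $\cG'$ is isomorphic to~$\cG$.\hfill$\square$

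\end{document}
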